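\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Su}{\mathcal S}
\newcommand{\Bi}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}
\newcommand{\bff}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bF}{\mathbf F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Gravitational energy, gravitational pressure, and the entropy of stationary black holes in teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castello-Branco and da Rocha-Neto computed the teleparallel energy $E$ and radial pressure $p$ on the Reissner-Nordstr\"om horizon, and read a modified entropy-area relation from $dE+pdV$. We extend the analysis to every bifurcate Killing horizon of spherical topology, for any matter content and any regular time-gauge tetrad. We find the equation of state $p=-\kappa E$, with an explicit extra term if the tetrad does not co-rotate. For a class of tetrads that exists on every such horizon and contains the usual ones, we prove $E\geq 2M_{irr}$, with equality only for round horizons. For Kerr-Newman black holes we obtain $dE+pdV$ exactly and show that it has no integrating factor. The work of the pressure, computed with a displacement defined by the tetrad, does integrate: in co-rotating tetrads it equals $-T_H\,dS_p$ on every horizon. The entropy $S_p$ is $A/4$ minus a squared norm of the torsion, and its supremum over tetrads is exactly $A/4$. We also give the corresponding first law on surfaces outside the horizon.
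\end{abstract}

\section{Introduction}

A stationary black hole with surface gravity $\kappa$ and horizon area $A$ has the temperature $T_H=\kappa/2\pi$ and the entropy $A/4$ (we set $G=c=\hbar=k_B=1$) \cite{Hawking}. Its first law is usually written with the mass measured at infinity and has no pressure term. Such a term appears when the energy is assigned to a finite region, as in the approach of Brown and York \cite{BY,BMY}.

In the Teleparallel Equivalent of General Relativity (TEGR), the field equations define both the energy $E$ inside a closed surface \cite{Maluf2002} and a gravitational pressure $p$ over it \cite{Maluf2005}. Maluf, Ulhoa and da Rocha-Neto \cite{MUR} evaluated $p$ on the Kerr horizon and proposed the first law $TdS=dE+pdV$, with $dV=dr_+$. For the Reissner-Nordstr\"om black hole, Castello-Branco and da Rocha-Neto \cite{CR} found that $E$ is twice the irreducible mass $M_{irr}$ and that
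\begin{equation}
dE+pdV=\frac{M}{\sqrt{M^2-Q^2}}\,\frac{\kappa}{8\pi}\,dA\,.
\label{CR}
\end{equation}
They suggested a modified entropy-area relation and the second law $dE+pdV\geq0$. They left two questions open: whether $E=2M_{irr}$ holds for Kerr-Newman black holes beyond slow rotation, and whether Eq.~(\ref{CR}) has an analogue for Kerr.

The standard first law has since been recovered in teleparallel gravity from Noether charges and Hamiltonian boundary terms \cite{Hammad,BC,GBK}. Koivisto \cite{Koivisto} has shown how its quasilocal form depends on the frame, for spherically symmetric frames. In metric general relativity, work terms due to changes of shape have been studied for Kerr-Newman horizons \cite{Campos} and for non-spherical boundaries of static black holes \cite{BV}. As far as we know, the pressure of Refs.~\cite{MUR,CR} has been evaluated only for particular solutions, and no general relation between it and the entropy has been established.

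In this work we treat all non-degenerate stationary horizons of spherical topology together. In Sec.~2 we express energy and pressure through the geometry of an arbitrary surface. In Sec.~3 we prove a sharp inequality between $E$ and $2M_{irr}$, Eq.~(\ref{Ebound}), which settles the first question. In Sec.~4 we derive a general equation of state, Eq.~(\ref{eos}). In Sec.~5 we generalize Eq.~(\ref{CR}) to Eqs.~(\ref{general}) and (\ref{thetaKN}), answer the second question in the negative, and show that $dE+pdV$ defines no entropy for Kerr-Newman black holes. In Sec.~6 we obtain the entropy that the pressure does define, Eqs.~(\ref{clausius})--(\ref{sup}), and the first law (\ref{firstlaw}).

\section{Energy, momentum and pressure on a closed surface in the TEGR}

The signature is $(-+++)$. From the tetrad one forms $T_{a\mu\nu}=\partial_\mu e_{a\nu}-\partial_\nu e_{a\mu}$, $T_a=T^b{}_{ba}$, $e=\det(e^a{}_\mu)$ and
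\begin{equation}
\Sigma^{abc}=\tfrac14\left(T^{abc}+T^{bac}-T^{cab}\right)+\tfrac12\left(\eta^{ac}T^b-\eta^{ab}T^c\right).
\end{equation}
Let $\Su$ be a closed surface of constant $t$ and $x^1$, with coordinates $x^A$, $A=2,3$. The enclosed energy-momentum $P^a$ and the pressure density $-\phi^{(i)1}$ are defined by \cite{Maluf2002,Maluf2005}
\begin{equation}
P^a=\frac1{4\pi}\oint d^2x\;e\Sigma^{a01}\,,\qquad
\phi^{(i)1}=\frac1{4\pi}\,\partial_\nu\left(e\Sigma^{(i)1\nu}\right),
\label{defs}
\end{equation}
and $E=P^{(0)}$.

Let $\nabla$ be the Levi-Civita connection, and let $D$ be the flat connection for which the tetrad is parallel. Put $C_UW=\nabla_UW-D_UW$, so that $\langle C_UW,Z\rangle$ is antisymmetric in $W$ and $Z$. Let $c(W)$ be the trace of $U\mapsto C_UW$. With $\gamma_{abc}=\langle C_{e_b}e_a,e_c\rangle$ we have $T_{abc}=\gamma_{abc}-\gamma_{acb}$. Hence $T_{abc}+T_{bac}-T_{cab}=2\gamma_{bac}$ and $T_a=-c(e_a)$, so that
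\begin{equation}
2\Sigma(U,W,Z)=\langle C_UW,Z\rangle+\langle U,W\rangle\,c(Z)-\langle U,Z\rangle\,c(W)\,.
\label{Sigma}
\end{equation}

As in Refs.~\cite{MUR,CR}, we work in the time gauge: $e_{(0)}=u$ is the future unit normal of the slices $t=\text{const}$. The spatial triad is arbitrary. We write $\partial_t=Nu+\beta$, and $K(U,W)=\langle\nabla_Uu,W\rangle$ for spatial vectors. Let $q_{AB}$ be the metric of $\Su$ and $n$ its outward unit normal in the slice. Integrals in which $d^2x$ is not shown are taken with the area element $\sqrt q\,d^2x$.

Boldface letters denote triad components, regarded as vectors of $\mathbb R^3$. Thus $\bn=(n^{(i)})$ and $\be_A=(e^{(i)}{}_A)$ satisfy $\be_A\cdot\be_B=q_{AB}$ and $\bn\cdot\be_A=0$. Each connection gives a second fundamental form,
\begin{equation}
h_{AB}=\langle\nabla_An,\partial_B\rangle\,,\qquad
b_{AB}=\langle D_An,\partial_B\rangle=\partial_A\bn\cdot\be_B\,.
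\end{equation}
We call their traces $H$ and $H_0$. The form $b$ need not be symmetric. For $Z$ tangent to $\Su$ we also put $\zeta(Z)=q^{AB}\langle C_AZ,\partial_B\rangle$. Since $Du=0$ and $\langle\nabla_uu,W\rangle=W(N)/N$ for spatial $W$,
\begin{equation}
\begin{gathered}
c(u)=\tr K\,,\qquad c(n)=\frac{n(N)}N+H-H_0\,,\\
c(Z)=\frac{Z(N)}N+\langle C_nZ,n\rangle+\zeta(Z)\,.
\end{gathered}
\label{traces}
\end{equation}
With $1/\lambda=n(x^1)$ one has $e=N\lambda\sqrt q$, and the gradients of the coordinates are
\[
\nabla t=-\frac uN\,,\qquad \nabla x^1=\frac n\lambda+\frac{\beta^1}Nu\,,\qquad
\nabla x^A=q^{AB}\partial_B+n(x^A)\,n+\frac{\beta^A}Nu\,.
\]

We insert these in Eq.~(\ref{Sigma}), recalling that $e^{(0)}$ is dual to $-u$. This gives $e\Sigma^{(0)01}=4\pi\sqrt q\,\varepsilon$ and $e\Sigma^{(i)01}=4\pi\sqrt q\,j^{(i)}$, where
\begin{equation}
\varepsilon=\frac{H_0-H}{8\pi}\,,\qquad
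\langle j,U\rangle=-\frac1{8\pi}\left[K(U,n)-\langle U,n\rangle\tr K\right].
\label{epsj}
\end{equation}
These have the familiar Brown-York form, with a reference term supplied by the triad (compare Ref.~\cite{Lau}). Next write $e\Sigma^{(i)1A}=4\pi\sqrt q\,s^{(i)A}$. Where $\beta^1=0$,
\[
4\pi s^{(i)A}=Nq^{AB}\,\Sigma(e_{(i)},n,\partial_B)-\beta^A\,\Sigma(e_{(i)},u,n)\,.
\]
In the normal component the two terms containing $C_n$ cancel, and we obtain
\begin{align}
\bs^A={}&\frac1{8\pi}\Big[N\left(h^{BA}-b^{BA}\right)-q^{AB}\big(n(N)+N(H-H_0)\big)\Big]\be_B\nonumber\\
&+\frac1{8\pi}\left(\partial^AN+N\zeta^A\right)\bn+\beta^A\,\bj\,.
\label{stress}
\end{align}
If $\beta^1\neq0$ there is one more term, proportional to $\beta^1$. Its coefficient contains no inverse power of $N$, because $2\Sigma(U,u,Z)=K(U,Z)-\langle U,Z\rangle\tr K$ for spatial $U$ and $Z$.

By Eq.~(\ref{defs}), the force per unit area $f^{(i)}=-\phi^{(i)1}/\sqrt q$ and the radial pressure are
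\begin{equation}
\sqrt q\,\bff=\partial_t\left(\sqrt q\,\bj\right)-\partial_A\left(\sqrt q\,\bs^A\right),\qquad
p=\oint\bn\cdot\bff\,.
\label{force}
\end{equation}
The tetrads of Refs.~\cite{MUR,CR} have $\bn=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$, so $p$ is exactly the quantity used there.

\section{Gravitational energy of a stationary black hole}

By a stationary black hole we mean a space-time with a Killing field $\xi$ that generates a bifurcate horizon, with $\kappa>0$ and with a bifurcation surface $\Bi$ diffeomorphic to a sphere. The slices are the images, under the flow of $\xi$, of a spacelike hypersurface that is smooth up to its boundary $\Bi$. We require the triad to be smooth on each slice up to $\Bi$, and smooth in $t$. No other symmetry and no particular matter content is assumed.

We use coordinates in which $\partial_t=\xi$. On $\Bi$ one has $\xi=0$ and $\nabla_n\xi=\kappa u$. Moreover $\Bi$ is totally geodesic, being a fixed set of isometries. Therefore
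\begin{equation}
N=0\,,\quad\beta=0\,,\quad n(N)=\kappa\,,\quad h_{AB}=K_{AB}=0\qquad\text{on }\Bi\,.
\label{onB}
\end{equation}
We define $R=2M_{irr}$ by $A=4\pi R^2$. The energy enclosed by the horizon is
\begin{equation}
E=\frac1{8\pi}\oint_\Bi H_0\equiv\sigma R\,,
\label{Ehor}
\end{equation}
which defines the dimensionless number $\sigma$.

The value of $E$ depends on the triad. We call a tetrad \emph{equal-area} if, on $\Bi$, the operator $b_A{}^B$ is symmetric and positive and has constant determinant.

Such tetrads exist on every horizon. By Moser's theorem \cite{Moser}, two area forms on a sphere with the same integral are related by a diffeomorphism. So there is a diffeomorphism $\bn$ from $\Bi$ to the unit sphere that multiplies all areas by $R^{-2}$. Take the polar decomposition $\partial_A\bn=b_A{}^B\be_B$, in which $b$ is symmetric and positive and $\be$ maps each tangent plane isometrically onto $\bn^\perp$. The pair $(\be_A,\bn)$ fixes a triad on $\Bi$ with $\det b=R^{-2}$. As $\pi_2(SO(3))=0$, this triad can be joined across a collar of $\Bi$ to any exterior triad of the same orientation.

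In any equal-area tetrad, $\bn$ is a local diffeomorphism between spheres and hence a diffeomorphism. Thus $\oint\det b=4\pi$, and the eigenvalues of $b$ can be written as $z/R$ and $1/(zR)$ with $0<z\leq1$. Eq.~(\ref{Ehor}) then gives
\begin{equation}
E-2M_{irr}=\frac1{8\pi R}\oint_\Bi\frac{(1-z)^2}{z}\;\geq\;0\,.
\label{Ebound}
\end{equation}
Equality holds if and only if $z\equiv1$, that is, if and only if $R\,\bn$ is an isometry of the horizon onto a round sphere. The analogous bound for the Brown-York energy is Minkowski's inequality, which uses a convex embedding in $\mathbb R^3$. Rapidly rotating horizons have no such embedding \cite{Smarr}, but Eq.~(\ref{Ebound}) still applies to them.

Consider now a non-extremal Kerr-Newman black hole with $a=J/M\geq0$. Here $r_\pm=M\pm\sqrt{M^2-a^2-Q^2}$ and
\[
R^2=r_+^2+a^2\,,\qquad\kappa=\frac{r_+-M}{R^2}\,,\qquad\Omega=\frac a{R^2}\,.
\]
With $\rho^2=r_+^2+a^2\cos^2\theta$, the horizon metric is $\rho^2d\theta^2+R^4\rho^{-2}\sin^2\theta\,d\varphi^2$. In the tetrad of Refs.~\cite{Maluf2002,MUR}, the unit vectors along the Boyer-Lindquist directions $r,\theta,\varphi$ have the triad components of the Euclidean vectors $\hat{\mathbf r},\hat{\boldsymbol\theta},\hat{\boldsymbol\varphi}$. We call it the \emph{standard} tetrad. For $a=0$ it is the tetrad of Ref.~\cite{CR}. On the horizon,
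\begin{equation}
\partial_\theta\bn=\frac1\rho\,\be_\theta\,,\qquad\partial_\varphi\bn=\frac\rho{R^2}\,\be_\varphi\,,
\label{bKN}
\end{equation}
so the standard tetrad is equal-area, with $z=\rho/R$.

Put $a=r_+\sinh y$ and $x=\cos\theta$. Then $R=r_+\cosh y$ and $z^2=1-(1-x^2)\tanh^2y$. We will use the integrals
\begin{equation}
\int_{-1}^1\frac{dx}\rho=\frac{2y}a\,,\qquad
\int_{-1}^1\rho\,dx=R+\frac{r_+^2y}a\,,\qquad
\int_{-1}^1\frac{dx}{\rho^3}=\frac2{r_+^2R}\,.
\label{ints}
\end{equation}
The first two give
\begin{equation}
\sigma(y)=\frac14\int_{-1}^1\left(z+\frac1z\right)dx=\frac14+\frac{(2\cosh^2y+1)\,y}{4\sinh y\cosh y}\,.
\label{sigma}
\end{equation}
This is the energy computed in Ref.~\cite{Maluf2002} for $Q=0$, and by Xu and Jing \cite{XJ} with charge. For $|x|<1$ and $y>0$ we have $z<1$ and $\partial_yz<0$, so the integral shows that $\sigma'(y)>0$. Since $a<r_+$, every rotating Kerr-Newman black hole obeys
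\begin{equation}
1<\frac E{2M_{irr}}<\frac14+\frac{5\ln(1+\sqrt2)}{4\sqrt2}<1.0291\,.
\label{twosided}
\end{equation}
The first two inequalities are sharp. Thus $E=2M_{irr}$ holds only for $a=0$, which answers the first question of Ref.~\cite{CR}. The difference is invisible at second order in the spin, because $\sigma=1+y^4/15+O(y^6)$.

\section{Radial pressure over the horizon of a stationary black hole}

All terms of the stress, including the one proportional to $\beta^1$, are smooth up to $\Bi$. Eq.~(\ref{force}) contains no derivative along $x^1$, so its horizon limit is obtained by substituting Eq.~(\ref{onB}). We find
\begin{equation}
\bs^A=-\frac\kappa{8\pi}\,\be^A\,,\qquad
\bff=\frac\kappa{8\pi}\dv\be+\partial_t\,\bj\,,
\label{tension}
\end{equation}
where $\dv\be=\partial_A(\sqrt q\,\be^A)/\sqrt q$. The teleparallel stress of the horizon is therefore uniform and isotropic. Its magnitude $\kappa/8\pi$ is the one known from the membrane description of black holes \cite{Damour}.

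From $\bn\cdot\be^A=0$ we get $\bn\cdot\dv\be=-H_0$. Eqs.~(\ref{epsj}) and (\ref{onB}) give $\bn\cdot\bj=q^{AB}K_{AB}/8\pi=0$, so that $\bn\cdot\partial_t\bj=-\bj\cdot\partial_t\bn$. Hence $\bn\cdot\bff=-\kappa\varepsilon-\bj\cdot\partial_t\bn$ at each point of $\Bi$, and
\begin{equation}
p=-\kappa E-\oint_\Bi\bj\cdot\partial_t\bn\,.
\label{eos}
\end{equation}
This holds for every stationary black hole and every regular time-gauge tetrad. The last term is centripetal: it comes from the turning of the horizon's momentum density relative to the triad.

We call a tetrad \emph{co-rotating} if it is invariant under the flow of $\xi$. Any triad on one slice extends to a unique co-rotating tetrad, and the static tetrads of a static black hole are of this kind. For all of them
\begin{equation}
p=-\kappa E\,.
\label{eos0}
\end{equation}
For Reissner-Nordstr\"om this gives $p=M/r_+-1$, the value found in Ref.~\cite{CR}.

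The standard Kerr-Newman tetrad is not co-rotating. Passing to the angle $\varphi-\Omega t$ leaves $\phi^{(i)1}$ unchanged and gives $\partial_t\bn=\Omega\,\partial_\varphi\bn$. By Eq.~(\ref{bKN}), $\bj\cdot\partial_t\bn=\Omega\rho\,j_\varphi/R^2$. To find $j_\varphi$, let $\Delta_r=(r-r_+)(r-r_-)$ and $\mathcal A=(r^2+a^2)^2-a^2\Delta_r\sin^2\theta$. Outside the horizon, with $\rho^2=r^2+a^2\cos^2\theta$,
\[
N=\rho\sqrt{\frac{\Delta_r}{\mathcal A}}\,,\quad n=\frac{\sqrt{\Delta_r}}\rho\,\partial_r\,,\quad
\beta=(\Omega-\omega)\partial_\varphi\,,\quad\omega=\frac{a(r^2+a^2-\Delta_r)}{\mathcal A}\,,
\]
and $K(\partial_\varphi,n)=q_{\varphi\varphi}\,n(\omega)/2N$. At $r_+$ one has $\partial_r\Delta_r=2\kappa R^2$, and so $\partial_r\omega=-2a(r_++\kappa\rho^2)/R^4$. It follows that
\[
j_\varphi=\frac{aR^2\sin^2\theta\,(r_++\kappa\rho^2)}{8\pi\rho^4}\,.
\]
Using $a^2\sin^2\theta=R^2-\rho^2$ we arrive at
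\begin{equation}
\bn\cdot\bff=-\frac1{8\pi R^2}\left[\frac{2\kappa R^2}\rho+\frac{r_+(R^2-\rho^2)}{\rho^3}\right]<0\,.
\label{density}
\end{equation}
The integrals (\ref{ints}) now give the pressure over the Kerr-Newman horizon,
\begin{equation}
p=\frac{r_-\,y}{2a}-\frac R{2r_+}\,.
\label{pKN}
\end{equation}
For $Q=0$, Eqs.~(\ref{density}) and (\ref{pKN}) reproduce Eqs.~(30) and (31) of Ref.~\cite{MUR}, which were obtained directly from the components of the torsion. This is an independent check of Eq.~(\ref{eos}).

\section{The quantity $dE+pdV$ and the standard first law}

We regard $\vartheta=dE+pdV$ as a one-form on a family of black holes. Take first any such family, with co-rotating tetrads, and let $dV=dR$, which agrees with Ref.~\cite{CR} in spherical symmetry. Since $(\kappa/8\pi)dA=\kappa R\,dR$, Eqs.~(\ref{Ehor}) and (\ref{eos0}) give
\begin{equation}
dE+pdV=\sigma\left(\frac1{\kappa R}-1\right)\frac\kappa{8\pi}\,dA+R\,d\sigma\,.
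\label{general}
\end{equation}
For Reissner-Nordstr\"om, $\sigma=1$ and $\kappa R=1-M/r_+$, and we recover Eq.~(\ref{CR}). In general $\vartheta$ is a multiple of $dA$ only if $d\sigma$ is.

We now turn to Kerr-Newman black holes with exactly the conventions of Refs.~\cite{MUR,CR}, namely the standard tetrad and $dV=dr_+$. From $r_+=R/\cosh y$ we have $dr_+=(r_+/R)(dR-a\,dy)$. Hence\footnote{For $Q=0$ our $E$ and $p$ are those of Ref.~\cite{MUR}. We do not use the combined coefficients printed as Eqs.~(39) and (40) in its arXiv version. The first of them tends to $2$ as $a\to0$, whereas $dE+pdV=dM$ for Schwarzschild.}
\begin{equation}
\begin{gathered}
dE+pdV=\Gamma\,\frac\kappa{8\pi}\,dA+\Psi\,dy\,,\\
\Gamma=\frac{\sigma+p\,r_+/R}{\kappa R}\,,\qquad\Psi=R\sigma'(y)-\frac{p\,a\,r_+}R\,.
\end{gathered}
\label{thetaKN}
\end{equation}
Since $\sigma'>0$ and $p<0$, we have $\Psi>0$ whenever $a>0$. Also, Eq.~(\ref{pKN}) and $\kappa R=(r_+-r_-)/2R$ give
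\begin{equation}
\kappa R\,(\Gamma-1)=(\sigma-1)+\frac{r_+r_-\,y}{2aR}+\frac{R-r_++r_-}{2R}\,.
\end{equation}
Each term is non-negative, and all three vanish only for $a=Q=0$. So $\Gamma\geq1$, with equality only for Schwarzschild. The inequality $dE+pdV\geq(\kappa/8\pi)dA$ of Ref.~\cite{CR} thus extends to all Kerr-Newman processes with $dA\geq0$ and $dy\geq0$.

The extraction of rotational energy is not such a process. From $2Mr_+=R^2+Q^2$ we have
\begin{equation}
\sinh y=\frac{2J}{R^2+Q^2}\,.
\end{equation}
In the reversible limit of a Penrose process with neutral particles, $dA=dQ=0$ and $dJ<0$ \cite{Chris}. Then $\vartheta=\Psi\,dy<0$. This answers the second question of Ref.~\cite{CR}: on the Kerr family, $\vartheta$ is not a multiple of $dA$ at any nonzero spin. By continuity, $\vartheta<0$ also for processes with $dA>0$ that are close enough to reversible. The second law $dE+pdV\geq0$ therefore fails for every rotating Kerr-Newman black hole.

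One could still hope that $\vartheta=TdS$ for some other functions $T$ and $S$. This requires the Frobenius condition $\vartheta\wedge d\vartheta=0$ (see Ref.~\cite{Belgiorno} for its role in the standard theory). For $aQ\neq0$ we use $(r_+,a,M)$ as local coordinates. The energy does not depend on $M$, and $\partial E/\partial a>0$ because both $R$ and $\sigma$ increase with $a$. Since $r_-=2M-r_+$, Eq.~(\ref{pKN}) gives $\partial p/\partial M=y/a$. Consequently
\begin{equation}
\vartheta\wedge d\vartheta=dE\wedge dp\wedge dr_+=\frac ya\,\frac{\partial E}{\partial a}\;da\wedge dM\wedge dr_+\neq0\,.
\label{frobenius}
\end{equation}
\emph{On no open set of Kerr-Newman states are there functions $T$ and $S$ with $TdS=dE+p\,dr_+$.}

Nor can another choice of volume restore a relation like Eq.~(\ref{CR}). Suppose that $dE+p\,dV=F\,dR$ on an open set of states, for some functions $V$ and $F$. We may shrink the set so that $aQ\neq0$. As $p\neq0$, the form $dV$ has no $dM$ component, so $V$ is locally independent of $M$. In the identity $dE\wedge dR=-p\,dV\wedge dR$, the left-hand side is $R\sigma'\,dy\wedge dR$, which is nonzero and independent of $M$. This contradicts $\partial p/\partial M\neq0$. Both arguments also apply to the co-rotating extension of the standard triad, for which $\partial p/\partial M=E/R^2$.

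A weaker obstruction is present already without rotation. Dividing Eq.~(\ref{CR}) by $T_H$ gives $\frac14(R^2+Q^2)(R^2-Q^2)^{-1}dA$, which is not closed. The modified entropy suggested in Ref.~\cite{CR} therefore depends on the path when the charge varies.

\section{The work of the pressure and the entropy-area relation}

The expression $p\,dr_+$ treats every element of the surface as moving along $\bn$ by the same amount. We now let the tetrad define the displacement, so that changes of shape are included. Throughout this section the tetrads are co-rotating and $\Su$ is a topological sphere.

The Hodge decomposition of the $\mathbb R^3$-valued one-form $\be=\be_A\,dx^A$ on $\Su$ reads
\begin{equation}
\be=d\bX+\star d\bY\,,\qquad\Delta\bX=\dv\be\,,\qquad\Delta\bY=\bt\,.
\label{hodge}
\end{equation}
Here $\Delta$ is the Laplacian of $q$, and $t^{(i)}=T^{(i)}{}_{23}/\sqrt q$ is the torsion along the surface. The maps $\bX$ and $\bY$ are unique up to constants. The two parts of $\be$ are orthogonal in $L^2$, and $q^{AB}\be_A\cdot\be_B=2$. Writing $\|\cdot\|$ for the $L^2$ norm, we thus have
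\begin{equation}
\|d\bX\|^2+\|d\bY\|^2=2\,\text{Area}(\Su)\,,\qquad\|d\bY\|\leq\|\be-d\bF\|
\label{pyth}
\end{equation}
for every smooth $\bF:\Su\to\mathbb R^3$. So $\bX$ is the position vector whose differential best fits the triad. If $\bt=0$, it is an isometric immersion. (Potentials for a triad on a two-surface are also used in the study of boundary degrees of freedom \cite{FPP}.)

Let $\delta$ denote the variation along a smooth family of black holes, tetrads and surfaces. To define a displacement we must identify the points of neighbouring surfaces. We do so by conformal maps, as the uniformization theorem allows. The operator $\star$ and the $L^2$ product on one-forms then do not vary. We define the work of the pressure as
\begin{equation}
\W_p=\oint\bff\cdot\delta\bX\,.
\end{equation}
For the spheres of Ref.~\cite{CR} one has $\bX=r\,\bn$, so $\W_p=p\,\delta r$ is the term $pdV$ used there.

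On the horizon, Eqs.~(\ref{tension}) and (\ref{hodge}) give $\bff=(\kappa/8\pi)\Delta\bX$. Integrating by parts, and using that the $L^2$ product does not vary, we find $\W_p=-(\kappa/16\pi)\,\delta\|d\bX\|^2$. That is,
\begin{equation}
\W_p=-T_H\,\delta S_p\,,\qquad S_p=\tfrac18\|d\bX\|^2\,.
\label{clausius}
\end{equation}
\emph{For every family of stationary black holes, the work of the gravitational pressure divided by the Hawking temperature is an exact differential.} The number $S_p$ depends only on the horizon and its triad, so the freedom left in the conformal maps has no effect on $\W_p$. By Eqs.~(\ref{hodge}) and (\ref{pyth}),
\begin{equation}
S_p=\frac A4-\frac18\oint_\Bi\bt\cdot(-\Delta)^{-1}\bt\;\leq\;\frac A4\,.
\label{Sp}
\end{equation}
The inverse Laplacian is well defined because $\bt$ has zero mean.

Equality holds if and only if the torsion along $\Bi$ vanishes. A triad with this property exists exactly when the horizon has a smooth isometric immersion $\bF$ in $\mathbb R^3$; one then takes $\be=d\bF$, with $\bn$ its unit normal. This is the case for the tetrad of Ref.~\cite{CR}. It explains the relation $pdV=-(dM-Q\,dQ/r_+)$ found there: the pressure term alone is $-T_H\,dA/4$.

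The bound is optimal on every horizon, whether or not such an immersion exists. The Nash-Kuiper theorem \cite{NK} states that a strictly length-decreasing embedding of a closed Riemannian surface in $\mathbb R^3$ can be uniformly approximated by $C^1$ isometric embeddings. Starting from a small round sphere, we obtain a $C^1$ isometric embedding $\bF$ of $\Bi$. Choose smooth maps $\bF_m\to\bF$ in $C^1$. For large $m$ they are immersions. Let $\be_m$ be the isometric factor in the polar decomposition of $d\bF_m$. Together with its unit normal it defines a smooth triad on $\Bi$, which extends as in Sec.~3. Since $d\bF$ is isometric, $\be_m-d\bF_m\to0$ uniformly. Eq.~(\ref{pyth}) then gives $\|d\bY_m\|\to0$, and therefore
\begin{equation}
\sup_{\text{tetrads}}S_p=\frac A4\,.
\label{sup}
\end{equation}

The standard Kerr-Newman triad comes close to the supremum. Take $\bF=R\,\bn$ in Eq.~(\ref{pyth}), and put $w=z+1/z$. Then $|\be-R\,d\bn|^2=w(w-2)$, the mean value of $w$ is $2\sigma$, and $w\leq3/\sqrt2$ because $z^2>1/2$. With Eq.~(\ref{twosided}) we get, for $a>0$,
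\begin{equation}
0<1-\frac{4S_p}A\leq\frac3{\sqrt2}\,(\sigma-1)<0.062\,.
\end{equation}
The first inequality is strict for the following reason. If $\bt$ vanished, $b$ would be the second fundamental form of an isometric immersion, and the horizon would have the constant curvature $\det b=R^{-2}$. This is false for $a>0$ \cite{Smarr}.

It remains to see how $E$ enters the first law. Let $\Su$ enclose the horizon, with $\xi=Nu+\beta$ and $\beta$ tangent to $\Su$. For stationary black holes of Einstein or Einstein-Maxwell theory, the quasilocal first law of Brown, Martinez and York \cite{BMY} is
\begin{equation}
T_H\frac{\delta A}4+\W_m=\oint d^2x\left[-\frac N{8\pi}\,\delta(\sqrt q\,H)-\beta^A\delta(\sqrt q\,j_A)+\frac{\sqrt q}2\,\Pi^{AB}\delta q_{AB}\right].
\label{BMY}
\end{equation}
Here $A$ is the horizon area, $j_A=\bj\cdot\be_A$, and $8\pi\Pi^{AB}=(n(N)+NH)q^{AB}-Nh^{AB}$. The electromagnetic boundary term $\W_m$ does not involve the triad. It vanishes in vacuum, and equals $(Q/r_+-Q/r)\,\delta Q$ on a Reissner-Nordstr\"om sphere of radius $r$.

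We rewrite Eq.~(\ref{BMY}) in teleparallel variables. Hamiltonian boundary terms built from the coframe go back to Chen and Nester \cite{CN}; here we need the explicit form that contains the pressure. Write $\delta\be_A=m_A{}^B\be_B+v_A\bn$. Then $\delta q_{AB}=m_{AB}+m_{BA}$ and $\delta\bn=-v^A\be_A$. Varying $H_0=q^{AB}\partial_A\bn\cdot\be_B$ gives
\[
\delta(\sqrt q\,H_0)=\sqrt q\,(L-\dv v)\,,\qquad L=H_0\,m_A{}^A-b^{BA}m_{AB}+\zeta(v)\,.
\]
On the other hand, Eq.~(\ref{stress}) gives
\[
\bs^A\cdot\delta\be_A=-\tfrac12\Pi^{AB}\delta q_{AB}+\frac{NL+v(N)}{8\pi}+\beta^A\,\bj\cdot\delta\be_A\,.
\]
Since $\oint[N\dv v+v(N)]=0$, the right-hand side of Eq.~(\ref{BMY}) equals
\[
\oint d^2x\left[N\delta(\sqrt q\,\varepsilon)-\boldsymbol\beta\cdot\delta(\sqrt q\,\bj)\right]-\oint\bs^A\cdot\delta\be_A\,.
\]
In the last term we insert $\delta\be=d\,\delta\bX+\star d\,\delta\bY$. The first part gives $\W_p$, because $\bff=-\dv\bs$. For the second, let $\star d\boldsymbol\chi$ be the coexact part of $\bs_A\,dx^A$. Integration by parts and Eq.~(\ref{hodge}) give
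\begin{equation}
\W_t=-\oint d^2x\;\boldsymbol\chi\cdot\delta(\sqrt q\,\bt)\,,
\end{equation}
which is the work spent in changing the torsion along $\Su$. For every co-rotating time-gauge tetrad we conclude that
\begin{equation}
\oint d^2x\left[N\delta(\sqrt q\,\varepsilon)-\boldsymbol\beta\cdot\delta(\sqrt q\,\bj)\right]
=T_H\frac{\delta A}4+\W_p+\W_t+\W_m\,.
\label{firstlaw}
\end{equation}

For a Reissner-Nordstr\"om sphere, $N^2=1-2M/r+Q^2/r^2$ and $\W_t=0$. The law becomes
\begin{equation}
N\,dE-p\,dr=T_H\frac{dA}4+\left(\frac Q{r_+}-\frac Qr\right)dQ\,.
\label{RNlaw}
\end{equation}
This can be checked with the expressions $E=r(1-N)$ and $p=M/r+N-1$ of Ref.~\cite{CR}: both sides equal $dM-Q\,dQ/r$.

\section{Concluding Remarks}

The results of Refs.~\cite{MUR,CR} on energy and pressure are special cases of two statements about arbitrary stationary horizons, the bound (\ref{Ebound}) and the equation of state (\ref{eos}). Both the equality $E=2M_{irr}$ and the proportionality of $dE+pdV$ to $dA$ rely on the roundness of the Reissner-Nordstr\"om horizon, and both fail for Kerr-Newman black holes at every nonzero spin.

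Eq.~(\ref{RNlaw}) shows why $dE+pdV$ is not a heat. The energy is measured per unit proper time and the pressure per unit Killing time, so $dE$ must carry the factor $N$, which vanishes on the horizon. In addition, $\bff$ is the force exerted on the enclosed region, so its work enters with the opposite sign. What remains on the horizon is Eq.~(\ref{clausius}). The pressure defines an entropy $S_p$, which depends on the tetrad just as $E$ does, and the Bekenstein-Hawking entropy is its least upper bound.

The separation of the work into $\W_p$ and $\W_t$ uses the conformal identification of neighbouring surfaces, which is part of our definition. On the horizon the total work $\oint\bs^A\cdot\delta\be_A$ equals $-T_H\,\delta A/4$ for any identification, by Eq.~(\ref{tension}). Our derivations do not cover degenerate or dynamical horizons, or tetrads outside the time gauge.

\end{document}
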